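\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,bbm,hyperref}

\newcommand{\kk}{\mathbbm{k}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ab}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\ot}{\otimes}
\newcommand{\cop}{\mathrm{cop}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Rb}{\overline{R}}
\newcommand{\la}{\triangleright}
\newcommand{\ra}{\triangleleft}
\newcommand{\hq}{/\!\!/}
\newcommand{\morph}[4]{\begin{pmatrix} #1 & #2 \\ #3 & #4 \end{pmatrix}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hker}{Hker}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{theorem}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
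\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\title[Automorphisms of the doubles of Hopf algebras]{Automorphisms of the doubles of finite-dimensional Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We describe $\Aut(\D(H))$, and all isomorphisms $\D(K)\to\D(H)$ of Drinfeld doubles, for arbitrary finite-dimensional Hopf algebras over any field. Modulo central automorphisms and $\Aut(H)$, an automorphism is classified by a factorizable quotient of $\D(H)$ and an extension datum of finite commutative group schemes. When $H$ or $H^*$ is quasitriangular the first invariant suffices. We extend Keilberg's exact factorization of $\Aut(\D(G))$ accordingly, in particular to finite group schemes. In general the second invariant is needed, even for semisimple or pointed $H$, and $\Aut(\D(H))$ need not be generated by central automorphisms, $\Aut(H)$, and partial self-dualities.
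\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
This paper describes the Hopf automorphisms of the Drinfeld double $\D(H)$ of a finite-dimensional Hopf algebra $H$, with no hypothesis on $H$ or on the base field. The model is a theorem of Keilberg \cite{K1} for a finite group $G$ and an algebraically closed field of characteristic zero. It says that $\Aut(\D(G))$ has subgroups isomorphic to $\End(Z(G))$, $\Hom(G,\widehat G)$, $\Aut_c(G)$ and $\Aut(G)$, and is their product precisely when $G$ has no non-trivial abelian direct factor. The first three subgroups consist of central automorphisms. For a general $H$ there is one more evident source of automorphisms: a tensor decomposition $H=H'\ot H''$ such that $H\cong H'\ot H''^{*\cop}$ gives a \emph{partial self-duality} of $\D(H)$. It is natural to guess that central automorphisms, $\Aut(H)$, and partial self-dualities always generate $\Aut(\D(H))$. We show that they do not, and we determine what is missing.

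Groups with abelian direct factors were treated by Keilberg and Schauenburg \cite{KS}, and Lentner and Priel \cite{LP} gave a Bruhat-type decomposition of $\Aut(\D(G))$ for every finite group. Beyond groups, Bontea \cite{Bo} and Agore \cite{Ag} computed $\Aut(\D(H))$ for the Sweedler and Taft algebras. These results rest on the description of morphisms of bicrossed products in \cite{ABM}. We instead let $\Aut(\D(H))$ act on $R$-matrices. The closest work in that direction is again due to Keilberg \cite{K2}, who found the $R$-matrices of $\D(G)$ and studied their factorizability and their orbits under $\Aut(\D(G))$. Nikshych \cite{Ni} classified the braidings of non-degenerate fusion categories. Those two papers are the prototypes for Section \ref{sec:R}.

Hopf algebras are finite-dimensional over an arbitrary field $\kk$, except that $\kk$ is restricted in Section \ref{sec:exotic}. Morphisms are Hopf morphisms unless we say otherwise. We write $Z(E)$ for the largest central cocommutative Hopf subalgebra of $E$. An automorphism of $E$ is \emph{central} if it is the convolution $\id*f$ for a cocentral morphism $f\colon E\to Z(E)$, and $\Aut_c(E)$ is the group of these. Finally, $\Aut^+(\D(H))$ is the stabilizer of the Hopf subalgebra $H\,Z(\D(H))$.

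Section \ref{sec:pre} translates isomorphisms of doubles into $R$-matrices. Section \ref{sec:R} shows that, up to a central bicharacter, every $R$-matrix of $\D(H)$ comes from a Hopf ideal $J$ with factorizable quotient. Each $J$ yields a generalized partial dual $H^J$ of $H$. Section \ref{sec:splices} introduces the main tool. A \emph{splice} of a Hopf algebra $L$ is a factorization $Z(L)\hookrightarrow X\twoheadrightarrow Z(L^*)^*$ of the natural map through a commutative and cocommutative Hopf algebra. It defines a Hopf algebra $L^X$ by a kind of Baer sum, and it is a complete invariant for the action of central automorphisms. After the subgroups are set up in Section \ref{sec:subgroups}, we define \emph{admissible} pairs $(J,X)$ in Section \ref{sec:main} by explicit conditions on $X$, and put $H(J,X)=(H^J)^X$. Our results are then as follows.

\begin{theorem}
Let $H$ be a finite-dimensional Hopf algebra and $D=\D(H)$. There is a chain of subgroups
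\[\Aut_c(D)\Aut(H)\ \leq\ \Aut^+(D)\ \leq\ \Aut(D),\]
in which the second inclusion has finite index, and the following hold.
\begin{enumerate}
\item $\D(K)\cong D$ if and only if $K\cong H(J,X)$ for an admissible pair $(J,X)$.
\item The left cosets of $\Aut_c(D)\Aut(H)$ in $\Aut(D)$ are in bijection with the admissible pairs such that $H(J,X)\cong H$. The cosets in $\Aut^+(D)$ are those with $J=0$.
\item If $Z(H)$ or $Z(H^*)$ is a tensor factor of $Z(D)$, for instance if $H$ or $H^*$ is quasitriangular, then the first inclusion is an equality. If $H$ is commutative or cocommutative, both are.
\item The first inclusion is strict for some semisimple $H$. For some pointed $H$, the group $\Aut(D)$ is not generated by $\Aut_c(D)$, $\Aut(H)$, and the partial self-dualities.
\end{enumerate}
\end{theorem}

The group $\Aut_c(D)$ is computed in Proposition \ref{prop:autc}, and Theorem \ref{thm:main} writes down every isomorphism. Some isomorphism test as in (2) is unavoidable, since already the existence of an automorphism exchanging $H$ and $H^{*\cop}$ depends on whether these are isomorphic. Section \ref{sec:products} refines (3) to an exact factorization into four subgroups, which contains Keilberg's theorem. Section \ref{sec:exotic} proves (4).

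\section{Preliminaries}\label{sec:pre}
For general facts on Hopf algebras see \cite{Mo}. We write $\Delta(x)=x_1\ot x_2$ and denote the antipode by $S$. The Hopf kernel of a morphism $f\colon E\to F$ is the left coideal subalgebra $\Hker f=\{x : x_1\ot f(x_2)=x\ot1\}$. We use two consequences of the Nichols--Zoeller theorem (\cite[Chapter 3]{Mo}, \cite{S1}). First,
\begin{equation}\label{eq:dim}
\dim E=\dim f(E)\cdot\dim\Hker f .
\end{equation}
Second, a central Hopf subalgebra $B$ is the Hopf kernel of $E\to E\hq B=E/B^+E$. Applying \eqref{eq:dim} to the restrictions of this map to a Hopf subalgebra $L$ and to $LB$ gives
\begin{equation}\label{eq:product}
\dim LB\cdot\dim(L\cap B)=\dim L\cdot\dim B .
\end{equation}

A Hopf algebra is \emph{abelian} if it is commutative and cocommutative. Abelian Hopf algebras form an abelian category $\Ab$, equivalent to that of finite commutative group schemes \cite{DG}. Its objects have finite length, and $B\mapsto B^*$ is an exact duality. In $\Ab$ we use additive notation: $\oplus$ is the tensor product, $+$ is convolution, $-1$ is the antipode, and $0$ is the trivial morphism.

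A morphism $f$ is \emph{cocentral} if $f(x_1)\ot x_2=f(x_2)\ot x_1$. Its Hopf kernel is then a Hopf subalgebra. Put $Q(E)=Z(E^*)^*$. The natural surjection $q_E\colon E\to Q(E)$ is universal among cocentral morphisms to abelian Hopf algebras. We denote its restriction to $Z(E)$ by
\[\sigma_E\colon Z(E)\to Q(E).\]
All of these constructions commute with tensor products.

\begin{lem}\label{lem:central}
Let $f\colon E\to Z(E)$ be a morphism, with restriction $f_0$ to $Z(E)$. Then $\id*f$ is bijective if and only if $1+f_0$ is invertible. The bijections $\id*f$ with $f$ cocentral form a normal subgroup $\Aut_c(E)$ of $\Aut(E)$, and for cocentral $f,f'$ we have
\begin{equation}\label{eq:circle}
(\id*f')\circ(\id*f)=\id*(f'+f+f'_0f).
\end{equation}
\end{lem}
\begin{proof}
The algebra map $\id*f$ restricts to $1+f_0$, so the condition is necessary. If it holds, the image is a subalgebra containing $Z(E)$, so it contains every $x=(\id*f)(x_1)\,Sf(x_2)$. If $f$ is cocentral then $\id*f$ is also a coalgebra map. Formula \eqref{eq:circle} is immediate, and shows that the inverse corresponds to $-(1+f_0)^{-1}f$. Normality holds because $Z(E)$ is characteristic.
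\end{proof}

For $T=T^1\ot T^2\in D\ot D$, the \emph{legs} $T_+$ and $T_-$ are the smallest subspaces with $T\in T_+\ot T_-$. We call $T$ non-degenerate if they equal $D$. An \emph{$R$-matrix} of a Hopf algebra $D$ is an invertible $R\in D\ot D$ with
\[R\Delta(x)=\Delta^\op(x)R,\quad(\Delta\ot\id)R=R_{13}R_{23},\quad(\id\ot\Delta)R=R_{13}R_{12}.\]
Then $(S\ot\id)R=R^{-1}$ and $(S\ot S)R=R$, and $\Rb=R_{21}^{-1}$ is another $R$-matrix, with $\Rb_\pm=R_\mp$. Put $\Gamma=D^{*\op}$ and define
\[t_T\colon\Gamma\to D,\qquad t_T(\gamma)=(\id\ot\gamma)T .\]
The map $t_R$ is a morphism with image $R_+$. We call $R$ \emph{factorizable} if $R_{21}R$ is non-degenerate.

The double $\D(H)$ is $H^{*\cop}\ot H$ as a coalgebra. It contains both factors as Hopf subalgebras, and
\begin{equation}\label{eq:double}
hy=y(S^{-1}(h_3)\,?\,h_1)\,h_2\qquad(h\in H,\ y\in H^*).
\end{equation}
Its canonical $R$-matrix is $R_H=\sum h_i\ot h^i$, for dual bases $h_i,h^i$. This is factorizable, because $\{h^ih_j\}$ and $\{h_ih^j\}$ are bases.

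\begin{thm}[Radford \cite{Ra}]\label{thm:radford}
The legs of an $R$-matrix $R$ of $D$ are Hopf subalgebras. There is a morphism $\D(R_+)\to D$ which is the identity on $R_+$, maps $R_+^{*\cop}$ isomorphically to $R_-$, and carries the canonical $R$-matrix to $R$.
\end{thm}

If $R$ is factorizable this morphism is surjective, so $(\dim R_+)^2\geq\dim D$.

\begin{df}
A \emph{double structure} on $D$ is a factorizable $R$-matrix $R$ with $(\dim R_+)^2=\dim D$.
\end{df}

\begin{cor}\label{cor:iso}
The assignment $\varphi\mapsto((\varphi\ot\varphi)R_K,\varphi|_K)$ is a bijection from the isomorphisms $\D(K)\to D$ to the pairs consisting of a double structure $R$ and an isomorphism $K\to R_+$.
\end{cor}
\begin{proof}
The pair determines $\varphi$ on $K$ and on $K^*$. Every pair occurs by Theorem \ref{thm:radford}.
\end{proof}

In particular each $\alpha\in\Aut(H)$ extends to $\D(\alpha)=(\alpha^{-1})^*\ot\alpha$, and this identifies $\Aut(H)$ with the stabilizer of $R_H$ in $\Aut(\D(H))$.

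\begin{lem}\label{lem:centers}
Let $R$ be a factorizable $R$-matrix of $D$.
\begin{enumerate}
\item $Z(R_\pm)=R_\pm\cap Z(D)$. Moreover $Q(R_+)=Z(R_-)^*$, in such a way that $q_{R_+}t_R$ is restriction of functionals.
\item If $R$ is a double structure and $B\in\Ab$, any two cocentral morphisms $f_\pm\colon R_\pm\to B$ extend to a unique cocentral morphism $D\to B$. Thus $Q(D)=Q(R_+)\oplus Q(R_-)$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{eq:double}, $Z(R_+)$ is central in $\D(R_+)$, and hence in its quotient $D$. The same applies to $\Rb$. The rest of (1) follows from $R_-\cong R_+^{*\cop}$.

For (2) we may take $D=\D(H)$ and $R=R_H$. The map $yh\mapsto y(1)f_+(h)$ is a cocentral coalgebra map. It is multiplicative because $y(S^{-1}(h_3)h_1)f_+(h_2)=y(1)f_+(h)$ by cocentrality. Using $\Rb$ we extend $f_-$ in the same way, and we add the two extensions. Uniqueness holds because the legs generate $D$.
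\end{proof}

\section{Essential properties of \texorpdfstring{$R$}{R}-matrices}\label{sec:R}
In this section and the next, $D$ is any Hopf algebra with a factorizable $R$-matrix $R$. We put $M=R_{21}R$ and $A=Z(D)$. We write $p\colon D\to D\hq A$ for the projection and $\rho\colon\Gamma\to A^*$ for restriction, which is cocentral. The existence of $R$ forces central Hopf subalgebras to be cocommutative, so they all lie in $A$.

Let $x\la y=x_1yS(x_2)$ and $y\ra x=S(x_1)yx_2$. Call $T\in D\ot D$ \emph{invariant} if it commutes with $\Delta(D)$. This is equivalent to
\begin{equation}\label{eq:inv}
T^1\ot(x\la T^2)=(T^1\ra x)\ot T^2\qquad(x\in D).
\end{equation}
The tensor $R'^{-1}R''$ is invariant for any $R$-matrices $R',R''$. In particular $M$ is.

Let $\Omega=\sum a_i\ot a^i\in A\ot A^*$ be the canonical element. For an $R$-matrix $R'$ and $c\in\Hom(A^*,A)$ we obtain a new $R$-matrix
\[R'[c]=R'\cdot\sum Sc(a^i)\ot a_i,\qquad t_{R'[c]}=t_{R'}*(Sc\rho).\]
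We call $R'$ and $R'[c]$ \emph{equivalent}, and write $R'\sim R'[c]$.

\begin{lem}\label{lem:equiv}
For $R$-matrices $R',R''$, each of the following conditions implies the others: {\rm(a)} $R'\sim R''$; {\rm(b)} $(\id\ot p)R'=(\id\ot p)R''$; {\rm(c)} the second leg of $T=R'^{-1}R''$ is central.
\end{lem}
\begin{proof}
Clearly (a) implies (b). We have $(\id\ot\Delta)T=R'^{-1}_{12}T_{13}R''_{12}$, so (b) gives $T_-\subseteq\Hker p=A$. If (c) holds, then $T_+$ is central as well, by \eqref{eq:inv}. So $T$ inherits the two coproduct identities from $R'$ and $R''$. Thus $t_T$ is a morphism and $T_\pm$ are central Hopf subalgebras, which gives (a).
\end{proof}

To compare inequivalent $R$-matrices we make the set of all of them into a monoid. For a linear map $u\colon D\to D$, non-degeneracy of $M$ lets us define $u^\dagger$ by
\[U=(\id\ot u)M=(u^\dagger\ot\id)M .\]
Put $R_u=\Rb U$. Let $\E$ be the set of $u$ which commute with the action $\la$ and for which $u$ and $u^\dagger$ are unital algebra maps. This is a monoid, since $(uv)^\dagger=v^\dagger u^\dagger$. The identities in the next proof are those underlying Majid's transmutation \cite{Ma}.

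\begin{lem}\label{lem:monoid}
The map $u\mapsto R_u$ is a bijection from $\E$ to the set of $R$-matrices of $D$.
\end{lem}
\begin{proof}
Every tensor is $R_u$ for a unique linear $u$. It intertwines $\Delta$ and $\Delta^\op$ if and only if $U$ is invariant, which by \eqref{eq:inv} means that $u$ commutes with $\la$. Assume this, and define
\[\theta(x\ot y)=(x\ra R^1)\ot R^2y,\qquad \eta(x\ot y)=\Rb^2x\ot(\Rb^1\la y).\]
The map $\theta$ has inverse $x\ot y\mapsto(x\ra R^1)\ot S(R^2)y$, and $\eta$ is bijective because $\Rb$ is invertible. By \eqref{eq:inv},
\[R_{32}U_{13}R_{32}^{-1}=(U^1\ra R^1)\ot R^2\ot U^2,\quad \Rb_{12}^{-1}U_{13}\Rb_{12}=U^1\ot\Rb^2\ot(\Rb^1\la U^2).\]
So the two coproduct identities for $R_u$ are respectively equivalent to
\begin{align}
(\Delta\ot\id)U&=R_{32}U_{13}R_{32}^{-1}U_{23}=(\theta\ot\id)(U_{13}U_{23}),\label{eq:hex1}\\
(\id\ot\Delta)U&=\Rb_{12}^{-1}U_{13}\Rb_{12}U_{12}=(\id\ot\eta)(U_{13}U_{12}).\label{eq:hex2}
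\end{align}
Both hold for $U=M$. Hence \eqref{eq:hex1} says $(\id\ot\id\ot u)(M_{13}M_{23})=U_{13}U_{23}$, that is, $u$ is multiplicative. Likewise \eqref{eq:hex2} says that $u^\dagger$ is multiplicative. Given these identities, $R_u$ is invertible if and only if $(\varepsilon\ot\id)R_u=u(1)$ and $(\id\ot\varepsilon)R_u=u^\dagger(1)$ equal $1$.
\end{proof}

The derivation of \eqref{eq:hex1} for $U=M$ did not use factorizability. It therefore shows that $(R'_{21}R')_-$ is a subalgebra for every $R$-matrix $R'$.

For a tensor $T$ put $T^\ddagger=(S\ot S)T_{21}$. Then $M^\ddagger=M$. If $u\in\E$ and $R'=R_u$, then
\[U=R_{21}R',\qquad U^\ddagger=R'_{21}R=(\id\ot u^\ddagger)M,\]
where $u^\ddagger=Su^\dagger S^{-1}$ and $(u^\ddagger)^\dagger=SuS^{-1}$. So $\ddagger$ is an involutive anti-automorphism of $\E$. Write $u\sim v$ if $R_u\sim R_v$. By Lemma \ref{lem:equiv} this means $pu=pv$, so $\sim$ is preserved by composition on the right. It also means that $(\id\ot u)M$ and $(\id\ot v)M$ differ by a central factor, so $\sim$ is preserved by $\ddagger$. Hence $\sim$ is a congruence on $\E$.

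\begin{lem}\label{lem:absorb}
If $u\in\E$ and $v\in\{u,u^\ddagger\}$, then $vu\sim v$.
\end{lem}
\begin{proof}
Let $R'=R_u$ and $N=R'R^{-1}$. Since $N$ commutes with $\Delta^\op(D)$, the element $N_{13}$ commutes with $R_{32}R_{12}$. The axioms also give
\[R_{12}R'_{13}R'_{23}=R'_{23}R'_{13}R_{12},\qquad R'_{23}R_{13}R_{12}=R_{12}R_{13}R'_{23},\]
and therefore
\[R_{12}^{-1}R'_{23}N_{13}=R'_{13}R'_{23}R_{12}^{-1}R_{13}^{-1}=N_{13}R_{12}^{-1}R'_{23}.\]
So $N_{13}$ commutes with $R_{32}R'_{23}=U_{23}$, which says that $N$ commutes with $1\ot u(D)$. Exchanging $R$ and $R'$ in this calculation shows that $N^{-1}_{13}$ commutes with $U^\ddagger_{23}$. In both cases, then, $N_-$ commutes with $v(D)$.

From $(\id\ot\Delta)N=R'_{13}N_{12}R_{13}^{-1}$ we get $\Delta(N_-)\subseteq N_-\ot D$. For $x\in N_-$ and $y\in D$ it follows that $v(x\la y)=x\la v(y)=\varepsilon(x)v(y)$, and so
\[v(x)v(y)=v(x_1\la y)v(x_2)=v(y)v(x).\]
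Hence $y\la v(x)=v(y_1)v(x)v(Sy_2)=\varepsilon(y)v(x)$, and $v(x)$ is central. Now $C=(\id\ot v)N$ commutes with $1\ot D$ and with $(\id\ot v)\Delta^\op(D)$. These generate $D\ot D$, so $C$ is central. Finally
\[R_v^{-1}R_{vu}=(\id\ot v)(M^{-1}U)=(\id\ot v)(R^{-1}NR)=C,\]
and Lemma \ref{lem:equiv} applies.
\end{proof}

\begin{df}
Let $J$ be a Hopf ideal, with projection $\pi\colon D\to D/J$. We call $J$ \emph{factorizable} if $(\pi\ot\pi)M$ is non-degenerate. Equivalently $D=F\oplus J$, where $F$ is the second leg of $(\pi\ot\id)M$. In this case let $e_J$ be the projection onto $F$ along $J$, and put $R^J=\Rb\,(\id\ot e_J)M$.
\end{df}

For example $R^0=R$ and $R^{\ker\varepsilon}=\Rb$.

\begin{thm}\label{thm:classes}
If $J$ is factorizable, then $e_J\in\E$, and $R^J$ is a factorizable $R$-matrix with $(\pi\ot\id)R^J=(\pi\ot\id)R$. Every $R$-matrix of $D$ is equivalent to some $R^J$, and there are finitely many equivalence classes.
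\end{thm}
\begin{proof}
The subspace $F$ is stable under $\la$ by \eqref{eq:inv}. It is a unital subalgebra by \eqref{eq:hex1}, since $\theta^{-1}$ descends to $D/J\ot D/J$. As $M^\ddagger=M$, the first leg $F'$ of $(\id\ot\pi)M$ satisfies $F'=S(F)$ and $F=S(F')$. So $F'$ is another subalgebra complementary to $J$. By the definitions of $F$ and $F'$, we have $M=U+M''$ with $U\in F'\ot F$ and $M''\in J\ot J$. Thus $U=(\id\ot e_J)M$, the map $e_J^\dagger$ is the projection onto $F'$ along $J$, and $U^\ddagger=U$. This proves that $e_J\in\E$ and $(\pi\ot\id)R^J=(\pi\ot\id)R$.

Next, $M'=R^J_{21}R^J=U^\ddagger M^{-1}U=UM^{-1}U$. So $(\pi\ot\id)M'=(\pi\ot\id)M$, and the subalgebra $M'_-$ contains $F$. Then $M=UM'^{-1}U$ lies in $D\ot M'_-$, whence $M'_-=D$.

Now let $u\in\E$ and $w=uu^\ddagger$. Lemma \ref{lem:absorb} gives $w\sim u$ and $pw^n=pw$ for all $n\geq1$. Let $e$ be the projection onto $w^n(D)$ along $\ker w^n$, for large $n$. It is a polynomial $P(w)$ with $P(0)=0$, and $P(1)=1$ because $e$ and $w$ fix $1$. So $pe=pw=pu$ and $e^\ddagger=e$. The map $e^\dagger=P(w^\dagger)$ is the corresponding projection for $w^\dagger$. Both $e$ and $e^\dagger$ project onto a unital subalgebra along an ideal, so $e\in\E$ and $e\sim u$.

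Put $J=\ker e^\dagger$ and $U=(\id\ot e)M$. With $\tilde U$ a second copy of $U$, equations \eqref{eq:inv} and \eqref{eq:hex1} for $M$ give
\[((e^\dagger\ot e^\dagger)\Delta\ot\id)M=U^1\ot e^\dagger(R^2)\tilde U^1\ot(R^1\la U^2)\tilde U^2 .\]
This is fixed by $\id\ot\id\ot e$, so $(e^\dagger\ot e^\dagger)\Delta e^\dagger=(e^\dagger\ot e^\dagger)\Delta$. Also $\varepsilon e^\dagger=\varepsilon$. Thus $J$ is a biideal, and by finite dimensionality a Hopf ideal. Then $\ker e=\ker e^\ddagger=S(J)=J$. Since $(\pi\ot\id)M=(\pi\ot e)M$, we have $F\subseteq e(D)$, with equality by dimension. So $J$ is factorizable and $e=e_J$.

Finally $u\sim uu^\ddagger=(uu^\ddagger)^\ddagger\sim u^\ddagger$ for every $u$, and hence $uv\sim(uv)^\ddagger\sim vu$. So $\E$ acts on the span of the maps $pu$, by composition on the right, through commuting idempotents. A set of commuting idempotents on a finite-dimensional space is finite. There are therefore finitely many maps $pu$.
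\end{proof}

It remains to decide which members of a class are factorizable. Define a linear map $b\colon D\to A^*$ by $(\id\ot b)M=\Omega$, and let $b_0$ be its restriction to $A$. On group-likes, $b^*$ is Schneider's correspondence between central group-likes and characters \cite{S2}.

\begin{lem}\label{lem:fact}
The map $b$ is a morphism, and $R[c]$ is factorizable if and only if $1-(c+c^*)b_0$ is an automorphism of $A$.
\end{lem}
\begin{proof}
Since $\theta$ is the identity on $A\ot A$, \eqref{eq:hex1} gives $(\id\ot\id\ot b)(M_{13}M_{23})=\Omega_{13}\Omega_{23}$. So $b$ is multiplicative, and it clearly preserves unit and counit. From $(\id\ot\Delta)M=R_{21}M_{13}R_{12}$ we get
\[(\id\ot\id\ot b)(\id\ot\Delta)M=M_{12}\Omega_{13}.\]
Applying $b$ in the middle shows that $b$ is comultiplicative. The same equation shows, for $g=-(c+c^*)$, that
\[R[c]_{21}R[c]=M\,(\id\ot g)\Omega=(\id\ot(\id*gb))M .\]
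This is non-degenerate if and only if $\id*gb$ is bijective. Now use Lemma \ref{lem:central}.
\end{proof}

\section{Splices}\label{sec:splices}
We now compute the first leg of $R[c]$, and decide when two double structures of this form are related by a central automorphism.

\begin{df}
Let $L$ be a Hopf algebra, and write $Z,Q,q,\sigma$ for $Z(L)$, $Q(L)$, $q_L$, $\sigma_L$. A \emph{splice} of $L$ is an object $X\in\Ab$ with a monomorphism $j\colon Z\to X$ and an epimorphism $r\colon X\to Q$ such that $rj=\sigma$. Isomorphisms of splices must respect $j$ and $r$. The \emph{trivial} splice is $Z\oplus Q$, with $j=(1,\sigma)$ and $r$ the second projection.

Let $L\times_QX$ be the Hopf kernel of the cocentral surjection $L\ot X\to Q$, $x\ot y\mapsto q(x)Sr(y)$. It contains $Z$ as a central Hopf subalgebra through $z\mapsto z_1\ot j(z_2)$. We define
\[L^X=(L\times_QX)\hq Z .\]
\end{df}
By \eqref{eq:dim},
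\begin{equation}\label{eq:dimLX}
\dim L^X=\frac{\dim L\cdot\dim X}{\dim Z\cdot\dim Q}.
\end{equation}

\begin{rem}
If $\sigma=0$, a splice with $\dim L^X=\dim L$ is an extension of $Q$ by $Z$, and $L^X$ is a Baer sum. For groups this is a classical way to move within one of Hall's isoclinism classes \cite{Ha}. When $Z$ and $Q$ are group algebras, the Baer sum twists the multiplication by a $2$-cocycle with values in central group-likes, as in the zesting construction \cite{AGM}. A splice can also be viewed as one of Noohi's butterflies \cite{No} between two-term complexes. What we need is the relation of these constructions to doubles.
\end{rem}

Take $L=R_+$. Lemma \ref{lem:centers} provides an inclusion $\iota\colon Z\to A$ and an epimorphism $\kappa\colon A^*\to Q$ with $qt_R=\kappa\rho$. A \emph{framing} of a splice $X$ is a pair of morphisms
\[a\colon X\to A,\quad d\colon A^*\to X,\qquad\text{with}\quad aj=\iota,\quad rd=\kappa .\]
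A framing defines morphisms
\begin{align*}
\Phi_a&\colon L^X\to D,& [x\ot y]&\mapsto x\,Sa(y),\\
\tau_d&\colon\Gamma\to L^X,& \gamma&\mapsto[t_R(\gamma_1)\ot d\rho(\gamma_2)],
\end{align*}
and we have
\begin{equation}\label{eq:phitau}
\Phi_a\tau_d=t_{R[ad]} .
\end{equation}
For $c\in\Hom(A^*,A)$, let $X_c$ be the image of
\[m_c=\morph{c}{\iota}{\kappa}{\sigma}\colon A^*\oplus Z\to A\oplus Q .\]
Let $d,j$ be the components of $A^*\oplus Z\to X_c$, and $a,r$ those of $X_c\to A\oplus Q$. Then $X_c$ is a framed splice with $ad=c$, and $X_0$ is trivial.

\begin{prop}\label{prop:leg}
For $X=X_c$, the morphism $\Phi_a$ is an isomorphism from $L^X$ to $R[c]_+$. If $R[c]$ is factorizable, then $\sigma_{L^X}$ is the natural map $\ker r\to\coker j$.
\end{prop}
\begin{proof}
Put $K=R[c]_+$. Consider the morphism $\Lambda=(t_R\ot\rho)\Delta\colon\Gamma\to L\ot A^*$. Its linear kernel is the annihilator of $R_-A$, so by \eqref{eq:product} its rank is $\dim L\dim A/\dim Q$. Its image lies in the Hopf kernel $W$ of $x\ot\xi\mapsto q(x)S\kappa(\xi)$, which has this same dimension. So $\Lambda(\Gamma)=W$, and $K=\mu(W)$, where $\mu(x\ot\xi)=x\,Sc(\xi)$.

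We have $\Hker\mu\subseteq\Hker p\mu=Z\oplus A^*$. Hence $W\cap\Hker\mu$ is the intersection in $Z\oplus A^*$ of the kernels of $(\iota,-c)$ and $(\sigma,-\kappa)$, which is isomorphic to $\ker m_c$. Now \eqref{eq:dim} and \eqref{eq:dimLX} give
\[\dim K=\frac{\dim L\dim A}{\dim Q}\cdot\frac{\dim X}{\dim A\dim Z}=\dim L^X .\]
By \eqref{eq:phitau} the image of $\Phi_a$ contains $K$, and the first claim follows.

The morphism $\ker r\to L^X$, $y\mapsto[1\ot y]$, has central image. It is injective because $a$ is injective on $\ker r$. The morphism $L^X\to\coker j$ induced by $\varepsilon\ot\id$ is cocentral. It is surjective because its composite with $\tau_d$ is. Suppose that $R[c]$ is factorizable. Since $R[c]_\pm A=R_\pm A$, Lemma \ref{lem:centers} and \eqref{eq:product} give
\[\frac{\dim Z(K)}{\dim Z}=\frac{\dim Q(K)}{\dim Q}=\frac{\dim K}{\dim L}=\frac{\dim X}{\dim Z\dim Q}.\]
So these two morphisms identify $\ker r$ with $Z(L^X)$ and $\coker j$ with $Q(L^X)$.
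\end{proof}

\begin{thm}\label{thm:orbits}
Two double structures $R[c]$ and $R[c']$ lie in the same orbit of $\Aut_c(D)$ if and only if $X_c\cong X_{c'}$ as splices.
\end{thm}
\begin{proof}
Let $\varphi=\id*f\in\Aut_c(D)$. As $f$ is cocentral, $f|_L=hq$ for some $h\colon Q\to A$. For the same reason $f^*(A^*)$ is central in $\Gamma$, so $t_Rf^*=\iota g$ for some $g\colon A^*\to Z$. Restricting the first equation to $Z$ and applying $q$ to the second, we get
\[f_0\iota=h\sigma,\qquad\kappa f_0^*=\sigma g .\]
Expanding $\varphi\,t_{R[c]}\,\varphi^*$ shows that $(\varphi\ot\varphi)R[c]=R[c']$ with
\[c'=(1+f_0)\bigl(c(1+f_0^*)-\iota g\bigr)-h\kappa .\]
These equations say that
\[m_{c'}=\morph{1+f_0}{-h}{0}{1}\,m_c\,\morph{1+f_0^*}{0}{-g}{1}.\]
Both outer matrices are invertible. The left one therefore restricts to an isomorphism $X_c\to X_{c'}$, and it respects $j$ and $r$.

Conversely, an isomorphism of splices gives two framings $(a,d)$ and $(a',d')$ of $X=X_c$, with $c=ad$ and $c'=a'd'$. Let $K=R[c]_+=\Phi_a(L^X)$. The morphism $a-a'$ factors through $\coker j=Q(K)$. It thus defines a cocentral $f_+\colon K\to A$, and
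\[(\id*f_+)\Phi_a=\Phi_{a'} .\]
The morphism $d-d'$ takes values in $\ker r$, so $g=a(d-d')$ maps $A^*$ into $Z(K)$. Its transpose is a cocentral morphism $f_-$ from $K^{*\cop}=R[c]_-$ to $A$. The tensor $C=(\id\ot f_-)R[c]$ is central and has $t_C=g\rho$. Hence
\[(\id\ot(\id*f_-))R[c]=C\,R[c]=R[ad'].\]
By Lemma \ref{lem:centers}, $f_+$ and $f_-$ extend to a cocentral $f\colon D\to A$. For $\varphi=\id*f$, the last two displays and \eqref{eq:phitau} give $(\varphi\ot\varphi)R[c]=R[a'd']=R[c']$. The legs of $R[c']$ generate $D$, so $\varphi$ is surjective and lies in $\Aut_c(D)$.
\end{proof}

\section{Some subgroups of \texorpdfstring{$\Aut(\D(H))$}{Aut(D(H))}}\label{sec:subgroups}
From now on $D=\D(H)$ and $R=R_H$. We keep the notation $A=Z(D)$. By Lemma \ref{lem:centers}, $A$ contains $Z(H)\oplus Z(H^*)$. It can be larger, as it is for Sweedler's algebra.

\begin{prop}\label{prop:autc}
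The group $\Aut_c(D)$ is isomorphic to
\[\{f\in\Hom(Z(H^*)^*\oplus Z(H)^*,A)\ :\ 1+f\sigma_D\text{ is invertible}\}\]
with the product $(f',f)\mapsto f'+f+f'\sigma_Df$. Its intersection with $\Aut(H)$ is $\Aut_c(H)$.
\end{prop}
\begin{proof}
The first claim combines Lemmas \ref{lem:central} and \ref{lem:centers}. If $\D(\alpha)=\id*f$, then $f|_H=S*\alpha$ takes values in $H\cap A=Z(H)$, so $\alpha$ is central. If $\alpha$ is central then so is $(\alpha^{-1})^*$, and Lemma \ref{lem:centers}(2) shows that $\D(\alpha)$ is central.
\end{proof}

The next two proofs use the following observation. If $J$ is factorizable and $D/J$ is commutative, then $R^J\sim\Rb$. Indeed $e_J(D)\cong D/J$ as modules under $\la$, so $e_J(D)$ is central and Lemma \ref{lem:equiv} applies.

\begin{prop}\label{prop:plus}
An $R$-matrix $R'$ is equivalent to $R$ if and only if $R'_+\subseteq HA$. Thus $\Aut^+(D)$ is the stabilizer of the class of $R$. It contains $\Aut_c(D)\Aut(H)$ and has finite index in $\Aut(D)$.
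\end{prop}
\begin{proof}
Necessity is clear. Suppose $R'_+\subseteq HA$, and choose $J$ with $\overline{R'}\sim R^J$. The second leg $C$ of $(\pi\ot\id)R=(\pi\ot\id)R^J$ is the subcoalgebra $\pi(H)^*$ of $H^{*\cop}$, and it lies in $AH$. The coalgebra map $\id\ot\varepsilon\colon D\to H^{*\cop}$ fixes $C$ and sends $AH$ onto the image of $A$. So $C$ is cocommutative and $\pi(H)$ is commutative. The legs of $(\pi\ot\pi)R$ generate $D/J$, and both lie in $\pi(H)\pi(A)$. Hence $D/J$ is commutative, $\overline{R'}\sim\Rb$, and $R'\sim R$. Finiteness of the index follows from Theorem \ref{thm:classes}.
\end{proof}

The index can exceed two only if $H$ decomposes in the following weak sense.

\begin{prop}
Suppose $D$ has a double structure $R'$ which is equivalent to neither $R$ nor $\Rb$. Then $H=H_1H_2$ for a right coideal subalgebra $H_1$ and a left coideal subalgebra $H_2$ which commute, and neither of which lies in $Z(H)$. The same is true of $H^*$.
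\end{prop}
\begin{proof}
Write $t=t_{R'}$ and $\bar t=t_{\overline{R'}}$. The algebra map $(\bar t\ot t)\Delta\colon\Gamma\to R'_-\ot R'_+$ is bijective, because $D=R'_+R'_-$. By \eqref{eq:dim} it takes $\Gamma_1=S(\Hker\bar t)$ onto $1\ot R'_+$ and $\Gamma_2=\Hker t$ onto $R'_-\ot1$. So the subalgebras $H_i=t_R(\Gamma_i)$ commute and have product $H$.

Write $R'=R^J[c]$. Then $\pi t_R=\pi(c\rho*t)$, so $\pi(H_2)\subseteq\pi(A)$. If $H_1\subseteq Z(H)$, the first leg of $(\pi\ot\pi)R$ lies in $\pi(A)$. It is then central and abelian, so the second leg is abelian and $D/J$ is commutative. This gives $R'\sim\Rb$, a contradiction. To treat $H_2$ replace $R'$ by $\overline{R'}$, and to treat $H^*$ replace $R$ by $\Rb$.
\end{proof}

\section{Main Result}\label{sec:main}
Fix a finite set $\mathcal J$ of factorizable Hopf ideals of $D$, containing $0$, such that the $R^J$ with $J\in\mathcal J$ represent each equivalence class once. Put $H^J=(R^J)_+$. Thus $H^0=H$. If $H=H'\ot H''$ and $J$ is the kernel of $\D(H)\to\D(H')$, then $R^J=R_{H'}\Rb_{H''}$ and $H^J=H'\ot H''^{*\cop}$. The partial self-dualities of the introduction are the automorphisms which carry $R$ to an $R$-matrix of this last form.

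Since $R^J$ is factorizable, Lemma \ref{lem:fact} and Section \ref{sec:splices} apply with $R^J$ in place of $R$. Framings of splices of $H^J$, and the map $b_0$, are understood in this sense.

\begin{df}
Consider $J\in\mathcal J$ and a splice $X$ of $H^J$, taken up to isomorphism. Put $H(J,X)=(H^J)^X$. The pair $(J,X)$ is \emph{admissible} if $\dim H(J,X)=\dim H$ and $X$ has a framing $(a,d)$ for which
\[1-(ad+d^*a^*)\,b_0\in\End(A)\]
is invertible. We call such a framing \emph{regular}.
\end{df}

By \eqref{eq:dimLX}, for a given $J$ these conditions involve only the number $\dim H^J$ and the morphisms $\iota,\kappa,\sigma,b_0$ of $\Ab$.

\begin{thm}\label{thm:main}
Let $H$ and $K$ be finite-dimensional Hopf algebras over any field.
\begin{enumerate}
\item Given an admissible pair $(J,X)$, a regular framing $(a,d)$, and an isomorphism $\alpha\colon K\to H(J,X)$, there is a unique isomorphism $\varphi\colon\D(K)\to\D(H)$ with
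\[\varphi|_K=\Phi_a\alpha,\qquad(\varphi\ot\varphi)R_K=R^J[ad].\]
Every isomorphism $\D(K)\to\D(H)$ arises in this way, from a unique pair $(J,X)$.
\item For $K=H$, the map $\varphi\mapsto(J,X)$ induces a bijection
\[\Aut(D)\big/\Aut_c(D)\Aut(H)\longrightarrow\{(J,X)\text{ admissible}:H(J,X)\cong H\},\]
and $\varphi\in\Aut^+(D)$ if and only if $J=0$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $(J,X)$ be admissible, with regular framing $(a,d)$, and put $c=ad$. By Lemma \ref{lem:fact}, $R^J[c]$ is factorizable. So its first leg has dimension at least $\dim H$, and Proposition \ref{prop:leg} and \eqref{eq:dimLX} give $\dim X_c\geq\dim X$. On the other hand $m_c$ is the composite
\[A^*\oplus Z(H^J)\xrightarrow{(d,j)}X\xrightarrow{(a,r)}A\oplus Q(H^J).\]
So $(a,r)$ is an isomorphism of framed splices $X\to X_c$. Hence $R^J[c]$ is a double structure, and $\Phi_a$ identifies $H(J,X)$ with its first leg.

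Conversely, by Theorem \ref{thm:classes} every double structure is $R^J[c]$ for a unique $J\in\mathcal J$ and a unique $c$. By Lemma \ref{lem:fact} and Proposition \ref{prop:leg}, the pair $(J,X_c)$ is admissible and its natural framing is regular. Now (1) follows from Corollary \ref{cor:iso}.

By the same corollary, $\Aut(D)$ acts transitively on the double structures with first leg isomorphic to $H$, and $\Aut(H)$ is the stabilizer of $R$. As $\Aut_c(D)$ is normal, the left cosets of $\Aut_c(D)\Aut(H)$ correspond to its orbits on this set. Central automorphisms preserve each equivalence class, by the first part of the proof of Theorem \ref{thm:orbits}. Within the class of $R^J$, that theorem classifies the orbits by $X$. The last assertion is Proposition \ref{prop:plus}.
\end{proof}

In characteristic zero $\Hom(A^*,A)$ is finite, so $\Aut(H)$ itself has finite index in $\Aut(D)$. The index is $[\Aut_c(D):\Aut_c(H)]$ times the number of pairs in (2).

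We next give a condition under which splices contribute no automorphisms.

\begin{thm}\label{thm:split}
If $Z(H)$ or $Z(H^*)$ is a direct summand of $A$, then
\[\Aut^+(D)=\Aut_c(D)\Aut(H).\]
\end{thm}
\begin{proof}
Replacing $R$ by $\Rb$ exchanges $H$ and $H^{*\cop}$. It changes neither the stabilizer of the $R$-matrix nor that of its class. So we may assume that $Z=Z(H)$ is a summand. Write $\sigma\colon Z\to Q$ for $\sigma_H$. Let $(0,X)$ be admissible with $H^X\cong H$. We must show that $X$ is trivial.

Composing $a$ with a retraction $A\to Z$ gives a retraction of $j$. So $X=Z\oplus\coker j$, with $j$ the inclusion. By Proposition \ref{prop:leg} and $H^X\cong H$, we may identify $\ker r\to\coker j$ with $\sigma$. The sequence $\ker r\to X\to Q$ then takes the form
\[0\to Z\xrightarrow{(-\alpha,\sigma)}Z\oplus Q\xrightarrow{(\sigma,\delta)}Q\to0\]
for some $\alpha\in\End(Z)$ and $\delta\in\End(Q)$. Its exactness means that $\sigma\alpha=\delta\sigma$, and that $\alpha$ and $\delta$ induce automorphisms of $\ker\sigma$ and $\coker\sigma$.

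By Fitting's Lemma, $Z=Z_1\oplus Z_2$ and $Q=Q_1\oplus Q_2$, with $\alpha,\delta$ invertible on the first summands and nilpotent on the second. Then $\sigma=\sigma_1\oplus\sigma_2$. On $\ker\sigma_2$ and $\coker\sigma_2$ the induced maps are both invertible and nilpotent, so $\sigma_2$ is an isomorphism. Put
\[s=(1,\,0\oplus\sigma_2^{-1})\colon X=Z\oplus Q\to Z .\]
Then $sj=1$, and the restriction of $s$ to $\ker r$ is the automorphism $(-\alpha|_{Z_1})\oplus(1-\alpha|_{Z_2})$. So $(s,r)$ is an isomorphism from $X$ to the trivial splice.
\end{proof}

\begin{cor}\label{cor:qt}
If $H$ or $H^*$ is quasitriangular, then $\Aut^+(D)=\Aut_c(D)\Aut(H)$. If $H$ is commutative or cocommutative, then $A=Z(H)\oplus Z(H^*)$ and $\Aut(D)=\Aut_c(D)\Aut(H)$.
\end{cor}
\begin{proof}
By symmetry we need only treat quasitriangular and cocommutative $H$. An $R$-matrix of $H$ gives a morphism $D\to H$ which is the identity on $H$ \cite{Ma2}. Being surjective, it maps $A$ into $Z(H)$. So $Z(H)$ is a summand of $A$.

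Let $H$ be cocommutative. A cocommutative subcoalgebra of $D$ lies in $C\ot H$, where $C$ is its image under $\id\ot\varepsilon$. As $H^*$ is commutative, $C\subseteq Z(H^*)$. So $Z(H^*)\ot H$ is the largest cocommutative Hopf subalgebra of $D$. It contains $A$, whence $A=Z(H^*)\oplus Z(H)$. It also equals $HA$, which is therefore stable under all automorphisms.
\end{proof}

\begin{cor}
If $Z(H)=\kk$, then $\Aut^+(D)=\Aut_c(D)\rtimes\Aut(H)$.
\end{cor}
\begin{proof}
Here $\Aut_c(H)=1$, so Theorem \ref{thm:split} and Proposition \ref{prop:autc} apply.
\end{proof}

For $H=\kk G$, the condition $\sigma_D=0$ says that $G$ is a stem group. Under this condition the admissible splices of any $H$ form a group.

\begin{cor}
Suppose $\sigma_D=0$, and put $Z=Z(H)$ and $Q=Q(H)$. The splices $X$ with $(0,X)$ admissible are precisely the elements of the kernel of
\[(\iota_*,\kappa^*)\colon\Ext^1_\Ab(Q,Z)\to\Ext^1_\Ab(Q,A)\oplus\Ext^1_\Ab(A^*,Z).\]
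\end{cor}
\begin{proof}
Let $f\colon D\to Q$ be the cocentral morphism which is $q_H$ on $H$ and trivial on $H^*$. Then $(\id\ot f)M=(\id\ot f)R_{21}=(\id\ot\kappa)\Omega$, so $f=\kappa b$. In the same way $\iota^*b$ is cocentral. So $\sigma_D=0$ gives $\sigma_H=0$, $\kappa b_0=0$ and $\iota^*b_0=0$. From $M^\ddagger=M$ we get $b_0=b_0^*$, so $b_0$ vanishes on $Z(H)$ and on $Z(H^*)$.

As $\sigma_H=0$, the splices of the required dimension are the extensions of $Q$ by $Z$. An extension has a framing exactly when it lies in the stated kernel. For any framing, $rdb_0=\kappa b_0=0$, so $adb_0$ takes values in $Z(H)$. Dually $d^*a^*b_0$ takes values in $Z(H^*)$. Thus $(ad+d^*a^*)b_0$ has square zero, and the framing is regular.
\end{proof}

\section{Exact factorizations}\label{sec:products}
A Hopf algebra is \emph{purely non-abelian} if it has no non-trivial abelian tensor factor. A morphism of $\Ab$ is \emph{radical} if no identity morphism of a non-zero object factors through it. Since objects have finite length, radical morphisms form an ideal and radical endomorphisms are nilpotent.

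If $E$ is purely non-abelian, then $\sigma_E$ is radical. Otherwise $E$ would have a cocentral retraction $f$ onto a non-trivial central abelian Hopf subalgebra $B$, and $E\cong\Hker f\ot B$ would follow. This use of Fitting's Lemma follows \cite{AY,K1,KS}.

Suppose that $A=Z(H)\oplus Y$ for some $Y$, as is the case for every quasitriangular $H$. Put $\mathsf V=\Aut(H)$, and define subgroups of $\Aut_c(D)$ by conditions on $\id*f$:
\begin{align*}
\mathsf S&:\ f\text{ is trivial on }H\text{ and takes values in }Z(H),\\
\mathsf T&:\ f\text{ is trivial on }H^*\text{ and takes values in }Y,\\
\mathsf U&:\ f\text{ is trivial on }H\text{ and takes values in }Y.
\end{align*}
They are subgroups by \eqref{eq:circle} and the formula for inverses. In $\mathsf S$ the term $f_0'f$ vanishes, so $\mathsf S\cong\Hom(Z(H)^*,Z(H))$.

\begin{thm}\label{thm:fact}
Multiplication $\mathsf T\times\mathsf V\times\mathsf U\times\mathsf S\to\Aut^+(D)$ is injective.
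\begin{enumerate}
\item If $D$ is purely non-abelian, it is bijective. In this case $\mathsf T$ and $\mathsf U$ are in bijection with $\Hom(Q(H),Y)$ and $\Hom(Z(H)^*,Y)$.
\item Suppose $Y=Z(H^*)$. Then $\mathsf T\cong\Hom(Q(H),Q(H)^*)$ and $\mathsf U\cong\Aut_c(H)$. Write $H=H'\ot B$ with $H'$ purely non-abelian and $B$ abelian. Multiplication is bijective if and only if $B$ and $B^*$ have no isomorphic non-zero direct summands.
\end{enumerate}
\end{thm}
\begin{proof}
A product $tvus$ agrees with $tv$ on $H$. Since $HY\cong H\ot Y$, this restriction determines $v$ and then $t$. If $u=\id*f_u$ and $s=\id*f_s$, then $us=\id*(f_u+f_s)$ by \eqref{eq:circle}, and this determines $u$ and $s$. So multiplication is injective.

In case (1), $f_0$ factors through $\sigma_D$ for every cocentral $f\colon D\to A$. It is therefore nilpotent, and every such $f$ defines an automorphism. In case (2), $\mathsf T$ is computed in the same way as $\mathsf S$, and restriction to $H^*$ gives $\mathsf U\cong\Aut_c(H^*)\cong\Aut_c(H)$.

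By Theorem \ref{thm:split}, an element of $\Aut^+(D)$ has the form $\varphi=(\id*f)\D(\alpha)$. Let $f_Z$ and $f_Y$ be the components of $f|_H$ in $Z(H)$ and $Y$. Suppose that the endomorphism $\beta=\id*f_Z$ of $H$ is invertible, as it is in case (1). In either case $f_Y\beta^{-1}$ defines an element $t\in\mathsf T$. With $v=\D(\beta\alpha)$ we have $\varphi|_H=tv|_H$. By Proposition \ref{prop:autc}, $v^{-1}t^{-1}\varphi$ is a central automorphism $\id*g$, and $g$ is trivial on $H$. Splitting $g$ into its two components writes $\id*g$ as an element of $\mathsf{US}$. This proves (1).

For (2), write $1+f_0$ and its inverse as matrices $(n_{ik})$ and $(n'_{ik})$ on $Z(H)\oplus Z(H^*)$. The inverse also comes from a central automorphism. So $n'_{12}n_{21}$ factors through $\sigma_{H^*}h\,\sigma_H$ for some $h\colon Q(H)\to Z(H^*)$. Here $\sigma_H=\sigma_{H'}\oplus1_B$ and $\sigma_{H^*}=\sigma_{H'^*}\oplus1_{B^*}$, and the first summands are radical. If $B$ and $B^*$ have no isomorphic non-zero summands, every morphism $B\to B^*$ is radical. Then $n'_{11}n_{11}=1-n'_{12}n_{21}$ is invertible, and $\beta$ is invertible by Lemma \ref{lem:central}.

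If $B$ and $B^*$ do have isomorphic non-zero summands, exchanging these gives a central automorphism $\varphi$ of $D=\D(H')\ot B^*\ot B$ with $\varphi(H)\cap H^*\neq\kk$. But $tvus(H)\cap H^*=t(H\cap H^*)=\kk$.
\end{proof}

\begin{example}
Let $H$ be the group algebra of a finite group scheme over any field. By Corollary \ref{cor:qt}, part (2) applies and $\Aut^+(D)=\Aut(D)$. Thus $\Aut(D)=\mathsf{TVUS}$ is an exact factorization whenever the group scheme has no non-trivial commutative direct factor. In characteristic $\ell>0$ it is also one for $B=\kk\BZ_\ell$, since this is indecomposable and not self-dual.

For a finite group $G$ and an algebraically closed field of characteristic zero we have $B\cong B^*$, and
\[\mathsf S\cong\End(Z(G)),\quad\mathsf T\cong\Hom(G,\widehat G),\quad\mathsf U\cong\Aut_c(G),\quad\mathsf V\cong\Aut(G).\]
So $\Aut(\D(G))$ is the product of these subgroups if and only if $G$ is purely non-abelian. This is the main theorem of \cite{K1}.
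\end{example}

\section{Exotic automorphisms}\label{sec:exotic}
In this section $\kk$ is algebraically closed of characteristic zero, and $i\in\kk$ is a square root of $-1$. We identify objects of $\Ab$ with finite abelian groups, written multiplicatively.

\begin{df}
A \emph{root} of a Hopf algebra $P$ is a group-like $g$ of order four together with a character $\chi$, such that
\[\chi^2=\varepsilon,\qquad gxg^{-1}=\chi(x_1)x_2\chi(x_3)\quad(x\in P),\]
and such that the central element $z=g^2$ is not a square in $Z(P)$.
\end{df}

Given a root, \eqref{eq:double} shows that $\omega=\chi g$ is a central group-like of $\D(P)$ with $\omega^2=z$. The character $\gamma=\langle b(\,\cdot\,),\omega\rangle$ of $\D(P)$ satisfies $(\id\ot\gamma)M=\chi g$. It therefore restricts to $\chi$ on $P$ and to evaluation at $g$ on $P^*$. Hence
\begin{equation}\label{eq:isotropic}
\langle b(\omega),\omega\rangle=\chi(g)^2=1 .
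\end{equation}
The same holds for $\Rb_P$, since passing to it inverts $M$ and $b_0$.

Let $P$ and $P'$ have roots, and put $L=P\ot P'^{*\cop}$. Then $\D(L)=\D(P)\ot\D(P')$ and $R_L=R_P\Rb_{P'}$. With $A=Z(\D(L))$, define $c\colon A^*\to A$ by
\[c(\xi)=\omega^n\quad\text{when}\quad\xi(\omega')=i^n .\]

\begin{lem}\label{lem:root}
The $R$-matrix $R_L[c]$ is a double structure, and $j(z)$ is a square in $X_c$.
\end{lem}
\begin{proof}
The endomorphism $(c+c^*)b_0$ takes values in $\langle\omega,\omega'\rangle$. It kills this subgroup by \eqref{eq:isotropic}, as $b_0$ pairs different tensor factors trivially. So $R_L[c]$ is factorizable by Lemma \ref{lem:fact}.

We use subscripts $1,2$ for components in the two tensor factors. Note that $\kappa_2$ is restriction of characters to $Z(P')$. A pair $(\xi,y)$ lies in $\ker m_c$ if and only if
\[y_2=1,\qquad\kappa_2(\xi_2)=1,\qquad y_1=c(\xi_2)^{-1},\qquad\kappa_1(\xi_1)=\sigma_P(y_1)^{-1}.\]
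The second equation gives $\xi_2(z')=1$, so $c(\xi_2)\in\langle z\rangle\subseteq Z(P)$ and the third can be solved. Thus $|\ker m_c|=|\ker\kappa_1|\,|\ker\kappa_2|=|\ker m_0|$. By Proposition \ref{prop:leg}, the first leg of $R_L[c]$ has dimension $\dim L$.

Since $z'$ is not a square in $Z(P')$, we can choose $\xi_2$ with $\kappa_2(\xi_2)^2=1$ and $\xi_2(z')=-1$. Choose $\xi_1$ with $\kappa_1(\xi_1)=q_P(g)$. Then $c(\xi)=\omega^{\pm1}$, and $d(\xi)^2=(z,\sigma_L(z))=j(z)$.
\end{proof}

\begin{thm}\label{thm:exotic}
For $H=P\ot L^{X_c}$ and $D=\D(H)$, we have $\Aut^+(D)\neq\Aut_c(D)\Aut(H)$.
\end{thm}
\begin{proof}
Let $\tilde R$ be the canonical $R$-matrix of $\D(P\ot P\ot P'^{*\cop})$. Form $c_1$ and $c_2$ as above, using the first and the second copy of $P$. Each splice $X_{c_k}$ is the direct sum of $X_c$ and the trivial splice of the unused copy. So each $\tilde R[c_k]$ is a double structure with first leg isomorphic to $H$. We identify this double with $D$ by means of $\tilde R[c_1]$.

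The automorphism exchanging the two factors $\D(P)$ carries $\tilde R[c_1]$ to $\tilde R[c_2]$, so it lies in $\Aut^+(D)$. Let $z$ be taken in the first copy of $P$. Then $j(z)$ is a square in $X_{c_1}$. It is not a square in $X_{c_2}$, because there is a homomorphism $X_{c_2}\to Z(P)$ sending it to $z$. By Theorem \ref{thm:orbits} the two double structures lie in different orbits of $\Aut_c(D)$. So the exchange is not in $\Aut_c(D)\Aut(H)$.
\end{proof}

\begin{example}
Let $P$ be the smash product $\kk^{S_3}\rtimes\kk\langle g\rangle$ with the tensor product coalgebra structure, where $g$ has order four and acts as conjugation by a transposition $s$. Put $\chi(fg^n)=f(s)$. The group $Z(P)$ is generated by $g^2$ and the sign character, so it has exponent two, and $(g,\chi)$ is a root. Take $P'=P$. Then $H$ is a Hopf subalgebra of the semisimple Hopf algebra $\D(P)^{\ot3}$. So Theorem \ref{thm:exotic} applies to a semisimple $H$, of dimension $24^3$.
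\end{example}

For the pointed examples let $m$ be odd, and let $P_m$ be generated by a group-like $g$ and an element $x$ with
\[g^{4m}=1,\quad x^2=0,\quad gx=-xg,\quad\Delta(x)=x\ot1+g\ot x .\]
Here $Z(P_m)=\langle g^2\rangle$. So $g^m$ and the character $g\mapsto-1$, $x\mapsto0$ form a root.

Consider more generally a bosonized quantum linear space, generated by an abelian group $G$ and skew-primitives $x_k$ with
\[\Delta(x_k)=x_k\ot1+g_k\ot x_k,\qquad hx_kh^{-1}=\chi_k(h)x_k\quad(h\in G),\]
where the characters $\chi_k$ are distinct and non-trivial. The \emph{type} of $x_k$ is the pair of orders of $g_k$ and $\chi_k$. The multiset of types is an isomorphism invariant. Duality exchanges $g_k$ with $\chi_k$ and so reverses the types. Thus $P_m$ has type $(4m,2)$ and $P_m^{*\cop}$ has type $(2,4m)$.

A splice $X$ keeps the $x_k$ and replaces $G$ by $(G\times_QX)/Z$. It replaces $g_k$ by $[g_k,1]$ and $\chi_k$ by $[h,y]\mapsto\chi_k(h)$, so it preserves the types. In a tensor decomposition, the projections onto the factors commute with conjugation by $G$, and therefore send $x_k$ to multiples of $x_k$. So each $x_k$ lies in one factor, and each factor is generated by its group-likes and the $x_k$ it contains.

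\begin{example}
Take $P=P_1$ and $P'=P_3$ in Theorem \ref{thm:exotic}. Then $H$ has types $(4,2),(4,2),(2,12)$. Reversing any non-empty collection of these changes the multiset. So if $H=H'\ot H''\cong H'\ot H''^{*\cop}$, then $H''$ is abelian. In that case $H''\cong H''^*$, and an automorphism of the abelian factor $\D(H'')$ carries $R_H$ to $R_{H'}\Rb_{H''}$. Hence every partial self-duality lies in $\Aut_c(D)\Aut(H)$, which is a proper subgroup of $\Aut(D)$. With the previous example, this proves part (4) of the theorem in the introduction.
\end{example}

\begin{example}
Take $P=P'=P_1$ in Lemma \ref{lem:root}, and put $K=L^{X_c}$. The group of $L$ is $\langle g\rangle\times\langle h\rangle\cong\BZ_4^2$, with $g_1=g$ and $g_2=h^2$. The groups $Z(L)=\langle g^2\rangle$ and $Q(L)=\langle q(h)\rangle$ have order two. So $X_c$ is cyclic of order four, with a generator $y$ such that $y^2=j(g^2)$. Putting $h'=[h,y]$, we find that $K$ has group $\langle g\rangle\times\langle h'\rangle\cong\BZ_4^2$, with
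\[g_1=g,\quad g_2=g^2h'^2,\quad\ker\chi_1=\langle g^2,h'\rangle,\quad\ker\chi_2=\langle g\rangle .\]
Suppose $K=K'\ot K''$ with $x_2\in K''$ and $K'\neq\kk$. The group of $K'$ is a non-trivial direct factor contained in $\ker\chi_2$, so it is $\langle g\rangle$, and $x_1\in K'$. The group of $K''$ is then cyclic of order four, lies in $\ker\chi_1$, and contains $g_2$. This forces $g_2=h'^2$, which is false. So $K$ is a tensor indecomposable Hopf algebra of dimension $64$, and yet $\D(K)\cong\D(P_1\ot P_1)$.
\end{example}

\end{document}
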